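\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{Sharp Instability Bounds at Arbitrary Coupling in a Non-Conservative DNLS Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitons of the focusing discrete nonlinear Schr\"odinger lattice with a gain/loss parameter $\gamma$ are known to be unstable at weak coupling, through an approximate eigenvalue formula. We replace this approximation by rigorous statements that hold at every coupling, for every $\gamma>0$ and in every dimension. Each nonzero real localized state (on a chain, each nonzero localized state) has a real growth rate larger than $2\gamma/(1+\gamma^2)$, and this bound is optimal. Its whole spectrum is enclosed by the roots of an explicit quadratic. For states that are stable in the Hamiltonian limit, we also bound the growth rates of the oscillatory modes and the values of $\gamma$ at which they become real. For one-, two- and three-site solitons this proves the earlier predictions, with error bounds uniform in $\gamma$.
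\end{abstract}

\maketitle

\section{Introduction}

The discrete nonlinear Schr\"odinger (DNLS) equation describes light in waveguide arrays and condensates in deep optical lattices~\cite{book}. Much of what is known about its solitons comes from the anti-continuum (AC) limit of uncoupled sites~\cite{MA}. Near that limit, Pelinovsky, Kevrekidis and Frantzeskakis~\cite{PKF} showed that multi-site states can be spectrally stable only if adjacent excited sites alternate in sign. Such states carry modes of negative energy, or negative Krein signature.

Thermal effects in a condensate are often modeled, following Pitaevskii~\cite{Pit}, by replacing $i\partial_t$ with $(i-\gamma)\partial_t$. Kevrekidis~\cite{K} made this replacement in the focusing DNLS chain. By freezing one of the two linearization operators at its AC value, he obtained
\begin{equation}
\lambda\approx\frac{\gamma(2-s)\pm\sqrt{\gamma^2(s-2)^2+8s(1+\gamma^2)}}{2}
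\approx\gamma\pm\sqrt{\gamma^2+2s}.
\label{old}
\end{equation}
Here $\lambda/(1+\gamma^2)$ is the growth rate and $s$ is a small eigenvalue of the other operator. The formula predicts a real eigenvalue $2\gamma$ for $s=0$. For each $s<0$ it predicts an unstable complex pair, which reaches the real axis at $\gamma\approx\sqrt{2|s|}$. These predictions were confirmed numerically at coupling $0.01$. No error estimate was given, and the derivation requires weak coupling.

We show that the predictions survive at all couplings, in the form of inequalities. For real states, every eigenvalue is given by a corrected version of Eq.~(\ref{old}), with one parameter confined to a known disc. The value $2\gamma$ is a strict lower bound for the largest real eigenvalue, whatever the shape of the state. For states that are stable at $\gamma=0$, the real part $\gamma(2-s)/2$, taken at the negative $s$ nearest to zero, is a lower bound for all oscillatory unstable modes. For these states $\sqrt{2|s|}$ is also an upper bound for the collision threshold, as long as $|s|\le1/2$.

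Several ingredients have a long history. The fact that damping turns negative-energy directions into unstable ones is the Kelvin--Tait--Chetaev principle; see~\cite{OS,MO,BKMR} and, for weakly perturbed nonlinear waves,~\cite{KKS}. The eigenvalue count in Proposition~1 is an instance of it, and we claim no novelty for that mechanism. In the Hamiltonian case, real eigenvalues are detected by the index criterion of Grillakis and Jones~\cite{Gr,Jo}; see also~\cite{CP}. These results count eigenvalues, or follow them for small damping. In the Ginzburg--Landau literature, lattice solitons are studied in~\cite{EC,HKC} and the stability of continuum bound states in~\cite{CF}. Birman--Schwinger operators are applied to pulse spectra in~\cite{GZL}. We are not aware of an earlier state-independent bound on the growth rate, or of counterparts of Theorems~2 and~3. The new step is to compare a self-adjoint Birman--Schwinger operator with an explicit function of a single Schr\"odinger operator, in a way that allows the state to change sign.

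Section II introduces the model and proves the general results. Section III applies them to the few-site solitons of~\cite{K}. Section IV summarizes the findings and lists some open questions.

\section{Theoretical Analysis}

On $\mathbb Z^d$ we consider
\begin{equation}
(i-\gamma)\dot u=Hu-|u|^2u,\qquad H=1-\epsilon\Delta,\qquad \epsilon,\gamma>0,
\label{model}
\end{equation}
where $\Delta$ is the nearest-neighbor Laplacian. For $d=1$ this is the model of~\cite{K}. Put $\mu=1+2d\epsilon$ and $\bar h=1+4d\epsilon$. The spectrum of $H$ is $[1,\bar h]$, so $\|H-\mu\|=2d\epsilon$. Since no nonzero constant is square summable, $\langle Hv,v\rangle>\|v\|^2$ for all $0\ne v\in\ell^2$.

A \emph{state} is a nonzero solution $\phi\in\ell^2$ of $H\phi=|\phi|^2\phi$. For $d=1$ the current $\operatorname{Im}(\bar\phi_n\phi_{n+1})$ is independent of $n$ and hence zero, so every state is real up to a constant phase. For $d\ge2$ there are also complex states, such as vortices.

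Define
\[
L_-=H-|\phi|^2,\qquad \cL w=L_-w-2\phi\re(\bar\phi w).
\]
We identify $w=a+ib$ with $(a,b)$, so that multiplication by $i$ becomes $J(a,b)=(-b,a)$, and we complexify when discussing spectra. Then $\cL$ is self-adjoint, and the linearization of Eq.~(\ref{model}) is
\[
(1+\gamma^2)\dot w=Aw,\qquad A=-(\gamma+J)\cL .
\]
Throughout, $\lambda$ is the spectral parameter of $A$ (called $\tilde\lambda$ in~\cite{K}), and
\[
\kappa=\lambda/(1+\gamma^2)
\]
is the corresponding growth rate. An eigenvalue is \emph{unstable} if $\re\lambda>0$. Eigenvalues are counted with algebraic multiplicity.

Write $\ind$ for the maximal dimension of a subspace on which a self-adjoint operator is negative definite. Let $m=\ind L_-$ and $z=\dim\ker L_-$. The essential spectrum of $L_-$ is $[1,\bar h]$ and $L_-\phi=0$, so both numbers are finite and $z\ge1$. The nonpositive eigenvalues of $L_-$ are
\[
s_1\le\dots\le s_m<0=s_{m+1}=\dots=s_{m+z},
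\]
with real orthonormal eigenvectors $e_j$ spanning a real space $V_0$. For $d=1$, oscillation theory~\cite{Te} shows that $z=1$ and that $m$ is the number of sign changes of $\phi$.

\subsection{Number and total rate of the unstable modes}

Since $J$ is skew-adjoint, every $v$ satisfies
\begin{equation}
\re\langle\cL Av,v\rangle=-\gamma\|\cL v\|^2 .
\label{diss}
\end{equation}

\medskip\noindent{\bf Proposition 1.} {\it For every state, real or complex, $A$ has exactly $\ind\cL$ unstable eigenvalues $\lambda_j$, and $\ind\cL\ge2m+z$. If $\ell_k$ are the negative eigenvalues of $\cL$, then}
\begin{equation}
\sum_j\re\lambda_j\ \ge\ \gamma\sum_k|\ell_k|\ >\ \gamma\sum_{j=1}^{m+z}(2-4s_j).
\label{sum}
\end{equation}

\noindent{\it Proof.} The operator $A$ is a compact perturbation of $-(\gamma+J)H$, whose spectrum consists of the two segments $(-\gamma\pm i)[1,\bar h]$. Hence the closed right half plane contains only finitely many spectral points, all of them eigenvalues of finite multiplicity.

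By Eq.~(\ref{diss}), the only eigenvalue on the imaginary axis is $0$. It is semisimple. Indeed, if $Av=v_0\in\ker\cL$, then $(1+\gamma^2)\cL v=-(\gamma-J)v_0$, and pairing with $v_0$ gives $\gamma\|v_0\|^2=0$. The space therefore splits as $X_u\oplus\ker\cL\oplus X_s$, where $X_u$ and $X_s$ are the unstable and stable spectral subspaces.

Let $q(v)=\langle\cL v,v\rangle$. Integrating Eq.~(\ref{diss}) along $e^{tA}v$ over $t<0$ shows that $q$ is negative definite on $X_u$. Integrating over $t>0$ shows that $q\ge0$ on $X_s$, and hence on $\ker\cL\oplus X_s$. Thus $\dim X_u=\ind\cL$.

On $V_0+iV_0$ we have $q(w)=\langle L_-w,w\rangle-2\|\re(\bar\phi w)\|^2\le0$. Equality holds only on the real subspace $Y=\{w\in\ker L_-:\re(\bar\phi w)=0\}$. If $w$ and $iw$ both lie in $Y$, then $\bar\phi w=0$, so $Hw=0$ and $w=0$. Hence $\dim Y\le z$ and $\ind\cL\ge2m+z$.

Now let $v_j$ be a basis of $X_u$ that is orthonormal for $-q$. By Eq.~(\ref{diss}),
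\[
\sum_j\re\lambda_j=\re\operatorname{tr}A|_{X_u}=\gamma\sum_j\|\cL v_j\|^2 .
\]
Let $\psi_k$ be orthonormal eigenvectors for the $\ell_k$, and set $C_{kj}=|\ell_k|^{1/2}\langle v_j,\psi_k\rangle$. The inequality $-q(v)\le\sum_k|\ell_k||\langle v,\psi_k\rangle|^2$ gives $C^*C\ge1$. Since $C$ is square, also $CC^*\ge1$. Therefore
\[
\sum_j\|\cL v_j\|^2\ge\sum_k|\ell_k|\sum_j|C_{kj}|^2\ge\sum_k|\ell_k| .
\]
Finally, $\sum_k\ell_k$ is at most the trace of $q$ over $V_0+iV_0$, and
\[
q(e_j)+q(ie_j)=2s_j-2\|\phi e_j\|^2=4s_j-2\langle He_j,e_j\rangle<4s_j-2 .\qquad\square
\]

\subsection{Location of the eigenvalues}

From now on $\phi$ is real. Then $\cL=\operatorname{diag}(L_+,L_-)$, where
\begin{equation}
L_+=L_--2\phi^2=3L_--2H .
\label{key}
\end{equation}
Let $m_+=\ind L_+$. By Eq.~(\ref{key}), $L_+<-2$ on $V_0$ as a quadratic form, so $m_+\ge m+z$. The eigenvalue problem reads
\begin{equation}
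(L_++\gamma\kappa)a=-\kappa b,\qquad (L_-+\gamma\kappa)b=\kappa a .
\label{ev}
\end{equation}

Equation~(\ref{old}) comes from replacing $L_+$ by $-2$, which is accurate only on the excited sites of a weakly coupled lattice. We instead replace $H$ in Eq.~(\ref{key}) by a number $h$, using only the fact that its spectrum is $[1,\bar h]$. The system then decouples over the spectrum of $L_-$, with determinant
\begin{equation}
Q_h(s,\lambda)=(s+\gamma\kappa)(3s-2h+\gamma\kappa)+\kappa^2
=\frac{\lambda^2-2\gamma(h-2s)\lambda}{1+\gamma^2}-s(2h-3s).
\label{Q}
\end{equation}
Its roots are
\begin{equation}
\Lambda_\pm(s,h)=\gamma(h-2s)\pm\sqrt{\gamma^2(h-s)^2+s(2h-3s)} .
\label{new}
\end{equation}
At $s=0$ they are $0$ and $2\gamma h$. At $s=h$ they are $(-\gamma\pm i)h$, which is the continuous spectrum. Let
\[
\cR(s)=\{\Lambda_\pm(s,h):h\in\mathbb C,\ |h-\mu|\le2d\epsilon\}.
\]
For real $h$ and $x>0$, let $\nu_h(x)$ be the dimension of the spectral subspace of $L_-$ on which $Q_h(s,x)\le0$. Our principal result is the following.

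\medskip\noindent{\bf Theorem 2.} {\it Let $\phi$ be a real state, for any $d\ge1$, $\epsilon>0$ and $\gamma>0$.

(a) The spectrum of $A$ lies in the union of the sets $\cR(s)$, $s\in\sigma(L_-)$. Suppose that $k$ isolated eigenvalues of $L_-$, counted with multiplicity, have regions whose union is disjoint from all the other regions. Then this union contains exactly $2k$ eigenvalues of $A$.

(b) For every $x>0$, $A$ has at least $\nu_1(x)$ real eigenvalues larger than $x$. In particular, it has at least $z\ge1$ real eigenvalues with}
\begin{equation}
\lambda>2\gamma,\qquad\text{that is,}\qquad \kappa>\frac{2\gamma}{1+\gamma^2}.
\label{main}
\end{equation}

{\it (c) If $m=0$, all unstable eigenvalues are real, and the number of those larger than $x$ lies between $\nu_1(x)$ and $\nu_{\bar h}(x)$.}

\medskip
Section III shows that the bound~(\ref{main}) is optimal for each $d$ and each $\gamma$.

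\medskip\noindent{\it Proof of (a).} We use a Bauer--Fike type argument~\cite{BF}. For $0\le\tau\le1$, define $A_\tau$ by replacing $L_+$ with $3L_--2\mu-2\tau(H-\mu)$, so that $A_1=A$. Let $\lambda$ lie outside all the regions. Then $\lambda\ne0$, because $0\in\cR(0)$. Eliminating $b$ shows that $\lambda-A_\tau$ is invertible if and only if the operator
\begin{equation}
Q_\mu(L_-,\lambda)-2\tau(L_-+\gamma\kappa)(H-\mu)
\label{schur}
\end{equation}
is invertible. Since $Q_h=Q_\mu-2(h-\mu)(s+\gamma\kappa)$, the condition $\lambda\notin\cR(s)$ is equivalent to
\[
|Q_\mu(s,\lambda)|>4d\epsilon\,|s+\gamma\kappa| .
\]
This holds on the compact set $\sigma(L_-)$. By the spectral theorem, $Q_\mu(L_-,\lambda)$ is invertible and
\[
\|Q_\mu(L_-,\lambda)^{-1}(L_-+\gamma\kappa)\|<(4d\epsilon)^{-1}.
\]
A Neumann series now inverts the operator~(\ref{schur}).

The inclusion thus holds for all $\tau$, so the Riesz projection of $A_\tau$ onto an isolated part of the union has constant rank. At $\tau=0$ the entries of $A_\tau$ are functions of $L_-$, and each eigenvector of $L_-$ contributes the two roots $\Lambda_\pm(s,\mu)$. The rank is therefore $2k$.

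\medskip\noindent{\it Proof of (b).} For $\kappa>0$ define
\[
r(s)=\frac{s+\gamma\kappa}{(s+\gamma\kappa)^2+\kappa^2},\qquad B(\kappa)=2\phi\,r(L_-)\,\phi .
\]
With $f=\phi a$, Eq.~(\ref{ev}) becomes
\[
(L_-+\gamma\kappa)a+\kappa b=2\phi f,\qquad (L_-+\gamma\kappa)b=\kappa a .
\]
For given $f$ this system has a unique solution, with $a=2r(L_-)\phi f$. Hence $\ker(\lambda-A)$ is isomorphic to $\ker(1-B(\kappa))$.

The operator $B(\kappa)$ is self-adjoint, and it is compact because $\phi_n\to0$. It is norm continuous in $\kappa$, and $\|B(\kappa)\|\le\|\phi\|_\infty^2/\kappa$. Let $\beta_1(\kappa)\ge\beta_2(\kappa)\ge\dots$ be its positive eigenvalues, completed by zeros. These functions are continuous and tend to $0$ as $\kappa\to\infty$. Put
\[
\cN(\kappa)=\#\{j:\beta_j(\kappa)>1\}.
\]
Every curve that is above $1$ at $\kappa$ reaches $1$ at a larger value. So $A$ has at least $\cN(\kappa)$ real eigenvalues larger than $\lambda$, and it suffices to prove
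\begin{equation}
\cN(\kappa)\ge\nu_1(\lambda).
\label{lower}
\end{equation}

From Eq.~(\ref{Q}), for real $h$ and $s$,
\begin{equation}
Q_h(s,\lambda)\le0\iff 2(h-s)\,r(s)\ge1 .
\label{equiv}
\end{equation}
Let $W$ be the spectral subspace of $L_-$ on which $Q_1(s,\lambda)\le0$. Let $V$ be the finite-dimensional spectral subspace for $s\le2/3$, with orthogonal projection $\Pi$. By Eq.~(\ref{Q}), $Q_1>0$ for $s\ge2/3$, so $W\subset V$. Also $r(L_-)\ge0$ on $V^\perp$.

On $V$, consider $G=\Pi\phi^2\Pi$. Since $\phi^2=H-L_-$, we have
\[
G>1-L_->0,\qquad\text{and hence}\qquad G^{-1}<(1-L_-)^{-1}\quad\text{on }V .
\]
For $0\ne g\in W$ take the test vector $f=\phi\,G^{-1}g$. Then $\Pi\phi f=g$ and $\|f\|^2=\langle G^{-1}g,g\rangle$. In particular, $\phi f$ has no component along the eigenvectors of $L_-$ for which $r<0$. Dropping the nonnegative contribution of $V^\perp$ and using Eq.~(\ref{equiv}), we obtain
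\[
\langle Bf,f\rangle\ge2\langle r(L_-)g,g\rangle\ge\langle(1-L_-)^{-1}g,g\rangle>\langle G^{-1}g,g\rangle=\|f\|^2 .
\]
The map $g\mapsto f$ is injective, so the min-max principle gives Eq.~(\ref{lower}). Since $Q_1(0,2\gamma)=0$, we have $\nu_1(2\gamma)\ge z$, which is Eq.~(\ref{main}).

\medskip\noindent{\it Proof of (c).} We first compute $\cN$ near $\kappa=0$, for any $m$. If $\gamma\kappa$ is small, then $r(L_-)$ is invertible and has index $m$. The two Schur complements of
\[
\begin{pmatrix}r(L_-)^{-1}&\sqrt2\,\phi\\ \sqrt2\,\phi&1\end{pmatrix}
\]
are $1-B(\kappa)$ and
\[
T(\kappa)=r(L_-)^{-1}-2\phi^2=L_++\gamma\kappa+\kappa^2(L_-+\gamma\kappa)^{-1}.
\]
Computing the index of the block operator in both ways gives
\begin{equation}
\ind T(\kappa)=m+\cN(\kappa).
\label{inertia}
\end{equation}
For fixed $\gamma$ and small $\kappa$, the operator $T(\kappa)-L_+$ is nonnegative and has norm $O(\kappa)$. Thus $\ind T(\kappa)=m_+$, and
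\begin{equation}
\cN(\kappa)=m_+-m\qquad\text{for all small }\kappa>0 .
\label{start}
\end{equation}

If $m=0$, then $m_+$ curves start above $1$, and each produces a positive eigenvalue. By Proposition~1 there are no other unstable eigenvalues. So each of these curves meets $1$ exactly once, and exactly $\cN(\kappa)$ eigenvalues exceed $\lambda$.

In this case $r(L_-)\ge0$, so $B$ has the same nonzero eigenvalues as
\[
2r(L_-)^{1/2}\phi^2\,r(L_-)^{1/2}\le2(\bar h-L_-)\,r(L_-).
\]
The min-max principle and Eq.~(\ref{equiv}) give $\cN(\kappa)\le\nu_{\bar h}(\lambda)$. $\square$

\medskip
The proof of Eq.~(\ref{main}) is not tied to the cubic power or to the lattice. For the nonlinearity $|u|^{2p}u$, $p>0$, replace $\phi$ by $|\phi|^p$ in $f$ and $G$, and take $B=2p|\phi|^p r(L_-)|\phi|^p$, $V=V_0$ and $W=\ker L_-$. Since $2p\,r(0)=2p\gamma/\lambda$, the same test vectors yield a real eigenvalue $\lambda>2p\gamma$. This applies equally on $\mathbb R^d$, with $H=1-\Delta$, to any real bounded $H^1$ state that tends to zero at infinity.

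\subsection{The oscillatory modes}

We turn to the instabilities associated with negative Krein signature. Let $P$ be the number of conjugate pairs of nonreal unstable eigenvalues. For $s\le0$ and $h>0$, the roots~(\ref{new}) are real exactly when $\gamma\ge\Gamma(s/h)$, where
\begin{equation}
\Gamma(s)=\frac{\sqrt{|s|(2+3|s|)}}{1+|s|}\le\sqrt{2|s|}.
\label{Gamma}
\end{equation}
The function $\Gamma$ increases with $|s|$. We call a real state \emph{minimal} if $m_+=m+z$, that is, if it has the smallest number of unstable eigenvalues allowed by Proposition~1.

\medskip\noindent{\bf Theorem 3.} {\it Let $\phi$ be a real state, for any $d\ge1$, $\epsilon>0$ and $\gamma>0$.

(a) For every $x>0$, $P\le\min\{m,\ m_+-\nu_1(x)\}$.

(b) If $\phi$ is spectrally stable at $\gamma=0$, then it is minimal.

(c) If $\phi$ is minimal, then every nonreal unstable eigenvalue satisfies}
\begin{equation}
\re\lambda>\frac{\gamma(2-s_m)}{2}>\gamma ,
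\label{osc}
\end{equation}
{\it and}
\begin{equation}
P\le\#\{j\le m:\ s_j<-\tfrac12\ \text{ or }\ \gamma<\Gamma(s_j)\}.
\label{coll}
\end{equation}
{\it In particular, if $s_1\ge-1/2$ and $\gamma\ge\sqrt{2|s_1|}$, all $2m+z$ unstable eigenvalues are real.}

\medskip\noindent{\it Proof.} (a) Let $\kappa=x/(1+\gamma^2)$. By Eq.~(\ref{start}), there are at least $m_+-m$ positive eigenvalues. Moreover, a curve $\beta_j$ with $m_+-m<j\le\cN(\kappa)$ meets $1$ both before and after $\kappa$. So there are also at least $2\cN(\kappa)-(m_+-m)$ positive eigenvalues. Subtract each of these two numbers from the total $m_++m$, and use Eq.~(\ref{lower}).

(b) This is the Grillakis--Jones criterion, and we include a short proof. Suppose $m_+>m+z$. Then $L_+$ is negative definite on an $(m+1)$-dimensional subspace of $(\ker L_-)^\perp$. On $(\ker L_-)^\perp$ we have $T(\kappa)-L_+=O(\kappa)$ uniformly in $0<\gamma\le1$. By Eq.~(\ref{inertia}), there is a $\kappa_0>0$ with $\cN(\kappa_0)\ge1$ for all these $\gamma$. Hence $A$ has a real eigenvalue larger than $\kappa_0$. These eigenvalues are bounded, and any limit point as $\gamma\to0$ is a positive spectral point of the Hamiltonian problem.

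(c) Let $(a,b)$ be an eigenvector for a nonreal unstable $\lambda$. Equation~(\ref{ev}) gives
\[
\langle L_+a,a\rangle-\langle L_-b,b\rangle
=-\kappa\left(\gamma\|a\|^2-\gamma\|b\|^2+2\re\langle a,b\rangle\right).
\]
The left side and the bracket are real, while $\kappa$ is not, so both vanish. Write $\langle L_+a,a\rangle=\langle L_-b,b\rangle=-E$. Then Eq.~(\ref{diss}) becomes
\[
2E\re\lambda=\gamma\left(\|L_+a\|^2+\|L_-b\|^2\right),
\]
and so $E>0$.

If $y<0$ is the largest negative spectral point of a self-adjoint operator $L$, then $L^2\ge yL$. For $L_-$ this gives $\|L_-b\|^2\ge|s_m|E$. By minimality and the bound $L_+<-2$ on $V_0$, all negative eigenvalues of $L_+$ lie below $-2$. Hence $\|L_+a\|^2>2E$, and Eq.~(\ref{osc}) follows.

For Eq.~(\ref{coll}), let $s_*$ be the smallest eigenvalue of $L_-$ in $[-1/2,0]$ with $\gamma\ge\Gamma(s_*)$. It exists because $0$ qualifies. Take $x=\gamma(1-2s_*)$, the midpoint of the real roots $\Lambda_\pm(s_*,1)$. Then $Q_1(s_*,x)\le0$. Since $0<x\le2\gamma$, also $Q_1(0,x)\le0$. As $Q_1$ is convex in $s$, every eigenvalue in $[s_*,0]$ is counted by $\nu_1(x)$. Part (a) gives $P\le\#\{j:s_j<s_*\}$, which implies Eq.~(\ref{coll}). $\square$

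\section{One-, Two- and Three-Site Solutions}

We now return to the chain and let $\epsilon$ be small, with $\gamma>0$ still arbitrary. Consider the state continued from $N$ adjacent excited sites with given signs. By~\cite{PKF}, $m_+=N$, the operator $L_-$ has $N$ small eigenvalues $s_j=\epsilon\varsigma_j+O(\epsilon^2)$, and the rest of its spectrum is $1+O(\epsilon)$. For two in-phase sites the $\varsigma_j$ are $0$ and $2$. For alternating signs they are the distinct numbers $-4\sin^2(\pi k/2N)$, $k=0,\dots,N-1$.

The regions of the small eigenvalues are separated from the others, uniformly in $\gamma$. To see this, put $\lambda=\zeta\sqrt{1+\gamma^2}$ and $c=\gamma/\sqrt{1+\gamma^2}\in(0,1)$. Then
\[
Q_h=\zeta^2-2c(h-2s)\zeta-s(2h-3s).
\]
For small $s$ the roots are close to $0$ and $2c$. For $s$ near $1$ they are close to the left half of the unit circle. By Theorem~2(a), the small regions contain exactly $2N$ eigenvalues, each of the form
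\begin{equation}
\lambda=\gamma\,[1+O(\epsilon)]\pm\sqrt{\gamma^2[1+O(\epsilon)]+2s_j[1+O(\epsilon)]}.
\label{unif}
\end{equation}
This is Eq.~(\ref{old}), with error terms that are uniform in $\gamma$.

For the single-site solution, $m=0$ and $m_+=1$. The nonzero spectrum of $L_-$ lies above $2\bar h/3$, so it does not contribute to $\nu_{\bar h}$. These facts hold in every dimension, by continuity from $\epsilon=0$. Theorem~2(c) shows that the unique unstable eigenvalue satisfies
\[
2\gamma<\lambda\le2\gamma(1+4d\epsilon).
\]
Letting $\epsilon\to0$ proves that the bound~(\ref{main}) cannot be improved.

For the in-phase two-site solution, $m=0$ and $m_+=2$, so there are two unstable eigenvalues, both real. Let $s=2\epsilon+O(\epsilon^2)$ be the small positive eigenvalue of $L_-$. By Theorem~2(c), the larger unstable eigenvalue lies between the values of $\max\{2\gamma h,\Lambda_+(s,h)\}$ at $h=1$ and $h=\bar h$. The smaller one lies between the corresponding minima.

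The alternating solutions have $m=N-1$ and are minimal, so they have $2N-1$ unstable eigenvalues. For these states the collision bound has a matching lower bound: for small $\epsilon$ and all $\gamma>0$,
\begin{equation}
\#\{j\le m:\gamma<\Gamma(s_j/\bar h)\}\ \le\ P\ \le\ \#\{j\le m:\gamma<\Gamma(s_j)\}.
\label{window}
\end{equation}
The right inequality is Eq.~(\ref{coll}). For the left one we may assume $\gamma=O(\sqrt\epsilon)$, since otherwise the left side is zero. Every $\lambda\in\cR(s_j)$ is then $O(\sqrt\epsilon)$ and satisfies
\[
\lambda^2-2\gamma\lambda=2\epsilon\varsigma_j+O(\epsilon^2).
\]
The regions are therefore pairwise disjoint, and each contains two eigenvalues.

Suppose $\gamma<\Gamma(s_j/\bar h)$. Then $\cR(s_j)$ misses the real axis. Indeed, if $\lambda$ is real and $Q_h(s_j,\lambda)=0$, then $s_j+\gamma\kappa\ne0$, so $h$ is real and lies in $[1,\bar h]$. This requires $\gamma\ge\Gamma(s_j/h)\ge\Gamma(s_j/\bar h)$, a contradiction. Along the family $A_\tau$, the pair in $\cR(s_j)$ starts with real part $\gamma(\mu-2s_j)>0$. It cannot cross the imaginary axis, because Eq.~(\ref{diss}) holds for every self-adjoint $\cL$. This proves Eq.~(\ref{window}).

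Thus $P$ drops from $N-1$ to $0$ across the windows $[\Gamma(s_j/\bar h),\Gamma(s_j)]$, whose relative width is $O(\epsilon)$. For the twisted two-site mode the window is at $\gamma=2\sqrt\epsilon\,[1+O(\epsilon)]$. For the $(+,-,+)$ mode the windows are at $\sqrt{2\epsilon}\,[1+O(\epsilon)]$ and $\sqrt{6\epsilon}\,[1+O(\epsilon)]$. These are the values observed in~\cite{K}.

The one-sided bounds continue to hold when the coupling is increased. On the chain $z=1$ always, so $m$ is constant along any continuous branch of states. An alternating state therefore remains minimal, and obeys Theorem~3(c), for as long as $L_+$ stays invertible along its branch.

\section{Conclusions \& Future Challenges}

We have shown that the instabilities found in~\cite{K} are not a weak-coupling effect. Every real localized state of the non-conservative DNLS lattice has a real growth rate above $2\gamma/(1+\gamma^2)$, and this bound is optimal. The identity $L_+=3L_--2H$ encloses the whole spectrum in terms of the single operator $L_-$. For states that are stable in the Hamiltonian lattice, it also bounds the growth rates and the collision thresholds of the oscillatory modes. Near the AC limit, the bounds close to within a relative error $O(\epsilon)$ for the real rates of in-phase states and for the thresholds of alternating ones.

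Some questions remain. For vortices we have the count and the sum rule of Proposition~1, but not the bound~(\ref{main}), because the Birman--Schwinger operator is then no longer self-adjoint. The disc in Theorem~2(a) widens with $\epsilon$, so at strong coupling the one-sided bounds are the informative ones, and sharper enclosures near the continuum limit would be useful. Finally, we have not shown that a pair crosses the real axis only once inside its window, or that it stays real at larger $\gamma$ when $s_j<-1/2$.

\end{document}
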